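\documentclass[10pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Static yield stress of a driven glass]{Static yield stress of a driven
mean-field glass: Exact value and critical behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A glass submitted to non-conservative forces remains solid up to a static
yield stress. In the driven spherical $p$-spin model, this threshold has so
far been accessible only numerically. We determine it from the two-time
dynamical equations. For a glass equilibrated at a temperature $T_0$ below
the mode-coupling temperature $T_c$, the athermal yield stress is exactly
$\sigma_*=(T_c^2/T_0^2-1)^{1/2}$. This is an upper bound at every bath
temperature $T$, and thermal noise lowers the threshold by at most
$O(T^{4/3})$. We also construct solid steady states for all $T\le T_c$.
For a glass driven at its preparation temperature, they exist up to a stress
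which vanishes as $[2(T_c-T)/T_c]^{1/2}$. This confirms, and makes
quantitative, a conjecture of Berthier.
\end{abstract}

\section{Introduction}

Pastes, emulsions and dense colloids support a finite stress without flowing,
and how much they support depends on their preparation~\cite{review}.
Two quantities go by the name of yield stress. The `dynamic' one is the limit
of the flow curve at vanishing shear rate. In the theory of Fuchs and
Cates~\cite{fuchs}, it appears discontinuously at the mode-coupling
temperature $T_c$. The `static' one is the stress needed to set a glass at
rest in motion, and simulations find that it drops sharply near
$T_c$~\cite{varnik}. This paper computes the static yield stress within the
mean-field theory of glasses.

The natural setting is the spherical $p$-spin model, driven by a force which
does not derive from a potential. Cugliandolo, Kurchan, Le Doussal and
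Peliti~\cite{CKLP} argued, and checked by numerical integration, that its deep
states resist such a force. Berthier, Barrat and Kurchan~\cite{BBK}
interpreted the amplitude of the force as a shear stress.
Berthier~\cite{berthier} then exhibited the static yield stress numerically at
one low temperature and related it to shear-banding. He conjectured that it
vanishes at $T_c$, and left its temperature dependence open.

To our knowledge, no formula for this threshold has been obtained since.
The replica calculation of yielding under strain~\cite{rainone} relies on a
Boltzmann measure, which a non-conservative force destroys. Analytical work on
non-reciprocal models mainly concerns pair interactions~\cite{CS}, forces with
no conservative part, or the counting of fixed points~\cite{fournier}, and
recent dynamical studies focus on the chaotic phase~\cite{urbani}.
The rigorous long-time results of Ref.~\cite{auffinger}, for a different
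non-reciprocal coupling, hold at high temperature or for $p=2$.
The difficulty is that a driven solid violates the fluctuation-dissipation
theorem even at short times, so that the usual algebraic equations for the
plateau do not close.

We get around this with inequalities. Section~\ref{model} states the results
and rewrites the response as the law of a random walk in time. An upper bound
on the yield stress follows in section~\ref{upper}. In section~\ref{low}, we
show that it is attained at $T=0$ and we bound the thermal correction.
Section~\ref{steady} constructs the solid steady state up to $T_c$, and
section~\ref{flow} discusses the rheological consequences.

\section{A microscopic approach to yielding}
\label{model}

How much stress can a mean-field glass bear? Consider $N$ spins with
$\sum_i S_i^2=N$, evolving as
\begin{equation}
\dot S_i=-\mu(t)S_i-\partial H/\partial S_i+\sigma f_i(S)+\xi_i(t),
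\end{equation}
where $\xi_i$ is a white noise of variance $2T$. The Hamiltonian is Gaussian,
with covariance $Nq^p/2$ between configurations of overlap $q$, and $p\ge3$.
The forces $f_i$ are Gaussian, independent of $H$ and of each other, with
covariance $pq^{p-1}/2$. This is the model of Refs.~\cite{BBK,berthier} with a
drive of the same order as $H$, and $\sigma\ge0$ is the stress. At $t=0$ the
system is in equilibrium for $H$ at a finite temperature $T_0\ge T_K$. Here
$T_K<T_c$ is the static transition, and
$T_c^2=\frac{p}{2}(p-2)^{p-2}/(p-1)^{p-1}$.

For $T_0\ge T_K$, the initial Boltzmann weight only shifts the mean of the
couplings~\cite{BBM}. Let $C$ and $R$ be the correlation and response
functions, $m(t)=C(t,0)$, and $h=p/(2T_0)$. The standard $N\to\infty$
equations~\cite{BBK,BBM} are those of the single-spin process
\begin{equation}
\fl \dot S(t)=-\mu(t)S(t)+\frac{p(p-1)}{2}\int_0^t dt'\,C(t,t')^{p-2}R(t,t')S(t')
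+h\,m(t)^{p-1}S(0)+\xi(t).
\label{single}
\end{equation}
The Gaussian noise is independent of $S(0)$, with covariance
$2T\delta(t-t')+(1+\sigma^2)\frac{p}{2}C(t,t')^{p-1}$, and $\mu$ enforces
$C(t,t)=1$. For $\sigma=0$ and $T>0$ this limit is established rigorously in
Ref.~\cite{dembo}. We take Eq.~(\ref{single}) as the definition of the theory,
and make no further approximation.

We call the system {\it solid} if $\inf_t m(t)>0$ and if, for each fixed $t'$,
the ratio $R(t,t')/m(t)$ has a limit as $t\to\infty$. The second condition
only excludes everlasting oscillations of the response to an early
perturbation. It allows for aging and for permanent memory.
The static yield stress $\sigma_Y(T,T_0)$ is the supremum of the stresses at
which the system is solid, or zero if there is none. Similarly,
$\sigma_Y^{\rm st}(T,T_0)$ is the supremum of the stresses at which the
equations have a time-translation invariant solution with $m>0$.
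For $T_0<T_c$, let
\begin{equation}
\sigma_*(T_0)=\left(T_c^2/T_0^2-1\right)^{1/2}.
\label{main}
\end{equation}
We prove three statements.

(i) At any $T\ge0$, a solid with $\sigma>0$ requires $T_0<T_c$ and
$\sigma\le\sigma_*$.

(ii) For $T_0<T_c$, the system is solid whenever
\begin{equation}
\sigma^2\le\sigma_*^2-\left[\frac{2(p-1)T_c}{p\,T_0}\right]^{2/3}T^{4/3}.
\label{lower}
\end{equation}
In particular, $\sigma_Y(0,T_0)=\sigma_*(T_0)$ exactly.

(iii) For $T_0<T_c$ and $0<T\le T_c$, one has
$c_p\sigma_*\le\sigma_Y^{\rm st}\le\sigma_*$, where $c_p>0$ depends only on
$p$. Moreover $\sigma_Y^{\rm st}/\sigma_*\to1$ as $T_0\to T_c^-$, uniformly in
$T$. Hence
\begin{equation}
\sigma_Y^{\rm st}(T,T)\sim\left[2(T_c-T)/T_c\right]^{1/2},\qquad T\to T_c^-.
\label{critical}
\end{equation}

The proofs start from a change of variables. Solving the linear
equation~(\ref{single}) gives
\begin{equation}
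S(t)=m(t)S(0)+\int_0^t dt'\,R(t,t')\xi(t'),
\label{duhamel}
\end{equation}
with $m(t)=R(t,0)+h\int_0^t dt'\,R(t,t')m(t')^{p-1}$.
As long as $C\ge0$, the memory kernel is non-negative, so that $R>0$, $m>0$ and
$C(t,t')\ge m(t)m(t')>0$. Positivity thus persists at all times.
We measure time by $s=h\int_0^t m^{p-2}$. If $s,u$ correspond to $t,t'$, we set
\begin{equation}
Y(s,u)=\frac{C(t,t')}{m(t)m(t')},\qquad r(s,u)=\frac{R(t,t')\,m(t')}{m(t)}.
\end{equation}
Then $Y(s,s)=m^{-2}$, and Eq.~(\ref{duhamel}) becomes
\begin{equation}
\fl Y(s,u)=1+2\int dv\,\vartheta(v)r(s,v)r(u,v)
+a\int\!\!\int dv\,dv'\,r(s,v)r(u,v')Y(v,v')^{p-1},
\label{Y}
\end{equation}
where $a=2(1+\sigma^2)T_0^2/p$ and $\vartheta(v)=(T/h)Y(v,v)^{p/2}$.

The map $\Psi(y)=1+ay^{p-1}$ will be central. It is also familiar from message
passing in the spiked tensor problem~\cite{montanari}. It has a positive fixed
point if and only if $a\le a_c=2T_c^2/p$, that is, $\sigma\le\sigma_*$.
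We denote the smallest one by $y_*$. It reaches $y_c=(p-1)/(p-2)$ at $a=a_c$.
We also write
\begin{equation}
\fl \alpha=\frac{1}{1+\sigma^2},\qquad \lambda=1-\Delta=\Psi'(y_*),\qquad
\varepsilon=1-\frac{a}{a_c}=\frac{T_0^2}{T_c^2}(\sigma_*^2-\sigma^2).
\end{equation}
With $b=(p-2)(y_c-y_*)$, the equation $y_*=\Psi(y_*)$ gives $\Delta=b/y_*$ and
$1-\varepsilon=(1-b)[1-b/(p-1)]^{1-p}\ge1-b^2$. Expanding at small $b$ gives
$\varepsilon\sim(p-2)b^2/[2(p-1)]$. Therefore
\begin{equation}
b\ge\sqrt{\varepsilon},\qquad \Delta\asymp\sqrt{\varepsilon},
\label{gap}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

The equation for $m$ says that $P_s(du)=r(s,u)du+r(s,0)\delta_0(du)$ is a
probability measure on $[0,s]$. Eliminating $\mu$ between the equations of
motion of $R$ and $m$ gives
\begin{equation}
\partial_s r(s,v)=-r(s,v)+\int_0^s du\,V(s,u)r(s,u)\,[r(u,v)-r(s,v)],
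\label{r}
\end{equation}
with $V=\alpha\Psi'(Y)$. Thus $F(s)=\int P_s(du)g(u)$ obeys $F(0)=g(0)$ and
\begin{equation}
\dot F(s)=g(s)-F(s)+\int_0^s du\,V(s,u)r(s,u)\,[F(u)-F(s)].
\label{F}
\end{equation}
Consider a walker which moves towards the past at unit speed, jumps from $s$ to
$u$ at rate $V(s,u)r(s,u)$, and stops at the origin. Equation~(\ref{F}) is its
backward Kolmogorov equation. Hence $P_s$ is the law of its position after an
independent exponential duration of mean one, and $r(s,u)\le1$ is the
probability that it visits $u$ meanwhile. Two estimates follow.

First, the $j$-th power $r_j$ of the integral operator $r$ is the density of
the walker after a duration with density $\Gamma_j(x)=x^{j-1}e^{-x}/(j-1)!$.
Along a given path, the position is an injective function of the duration, with
slope $-1$, until the origin is reached. Averaging over paths and using
convexity gives $\int du\,r_j(s,u)^2<\int\Gamma_j^2={2j-2\choose j-1}2^{1-2j}$.
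For $0\le\ell<1$, this sums to
\begin{equation}
2\sum_{j\ge1}\ell^{\,j-1}\int du\,r_j(s,u)^2<(1-\ell)^{-1/2}.
\label{spread}
\end{equation}

Second, suppose that $V\le\bar V<1$ up to time $s$, and fix
$0<\gamma<(1-\bar V^{1/2})^2$. Then
\begin{equation}
B(s)\equiv\int P_s(du)\,e^{\gamma(s-u)}<B_1\equiv\bar V^{-1/2}.
\label{delay}
\end{equation}
Indeed, $B(0)=1$. If $B$ reached $B_1$ for a first time, Eq.~(\ref{F}) would
give $\dot B\le\gamma B_1-(B_1-1)(1-\bar VB_1)<0$ there, which is impossible.

\section{An upper bound on the yield stress}
\label{upper}

If the walker never returns to early times, Eq.~(\ref{Y}) forces the plateau of
$Y$ to be a fixed point of $\Psi$. Such a loss of memory is usually postulated,
but it is debated even without drive~\cite{memory}. We show that any nonzero
stress enforces it.

Assume that the system is solid, so that $Y$ is bounded and
$r(s,u)\to r_\infty(u)$ as $s\to\infty$. The weight of the memory is
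$w=r_\infty(0)+\int_0^\infty r_\infty\le1$, and we set $\chi=1-w$.
For any bounded $g$ with a limit at infinity, dominated convergence gives
\begin{equation}
\int_0^s du\,r(s,u)g(u)\to\int_0^\infty du\,r_\infty(u)g(u)+\chi\,g(\infty).
\label{limit}
\end{equation}

We first show that $Y$ has a stable plateau. Keeping $r$ and $\vartheta$
fixed, iterate Eq.~(\ref{Y}) starting from $Y_0=0$. The iterates $Y_j$ increase
to $Y$, because the equation is of Volterra type. By the Schur product theorem,
each $Y_j-Y_{j-1}$ is a positive semidefinite kernel. It is therefore the Gram
kernel of vectors $X_j(s)$ spanning a Hilbert space, and $Y$ is the Gram kernel
of $X(s)=\oplus_jX_j(s)$.

By Eq.~(\ref{limit}) and induction on $j$, every $Y_j(s,u)$ converges as
$s\to\infty$. The bounded family $X(s)$ then has a weak limit $\bar X$.
It follows that the limits
\begin{equation}
y_j=\lim_{u\to\infty}\lim_{s\to\infty}Y_j(s,u),\qquad
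\bar y=\lim_{u\to\infty}\lim_{s\to\infty}Y(s,u)=\|\bar X\|^2
\end{equation}
exist, and that $y_j$ increases to $\bar y$. Applying Eq.~(\ref{limit}) twice
to $Y_{j+1}-Y_j$ and dropping non-negative terms, we get
$y_{j+1}-y_j\ge a\chi^2(y_j^{p-1}-y_{j-1}^{p-1})$.
If $\chi>0$ these increments are all positive. They are also summable, which
requires
\begin{equation}
\chi^2\,\Psi'(\bar y)\le1.
\label{stable}
\end{equation}

We next show that memory requires the opposite inequality. Apply
Eq.~(\ref{F}) to $F(s)=P_s([0,L])$, which tends to
$w_L=r_\infty(0)+\int_0^Lr_\infty$. The right-hand side converges, since
$F(u)-F(s)$ is small when both times are large. Its limit must be zero, since
$F$ is bounded. With $V_\infty(u)=\lim_sV(s,u)$ and
$\kappa=\int V_\infty r_\infty$, this reads
\begin{equation}
(1+\kappa)\,w_L=\int_0^\infty du\,V_\infty(u)r_\infty(u)\,P_u([0,L]).
\end{equation}
Letting $L\to\infty$ gives $(1+\kappa)w=\kappa$, that is, $\chi=1/(1+\kappa)$.
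Subtracting the two relations,
\begin{equation}
\int_L^\infty du\,r_\infty(u)
=\chi\int_L^\infty du\,V_\infty(u)r_\infty(u)\,P_u((L,u]).
\label{tail}
\end{equation}
Suppose that $w>0$, so that $\kappa>0$. The support of $r_\infty(u)du$ cannot
have a finite upper end. Indeed, $P_u((L,u])\le u-L$ would contradict
Eq.~(\ref{tail}) for $L$ just below that end. We may thus let $L\to\infty$.
Uniformly in $u>L$, one has $P_u((L,u])\le\chi+o(1)$ and
$V_\infty(u)\to\alpha\Psi'(\bar y)$. Equation~(\ref{tail}) then gives
\begin{equation}
\chi^2\,\Psi'(\bar y)\ge1/\alpha=1+\sigma^2 .
\end{equation}
For $\sigma>0$ this contradicts Eq.~(\ref{stable}), and so $w=0$.

When $w=0$, Eq.~(\ref{limit}) gives $y_{j+1}=\Psi(y_j)$. This sequence is
bounded only if $a\le a_c$, which proves (i). Its limit is then $y_*$, so that
\begin{equation}
\lim_{t'\to\infty}\lim_{t\to\infty}\frac{C(t,t')}{C(t,0)\,C(t',0)}=y_* .
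\label{elastic}
\end{equation}
The inverse of this ratio is the squared cosine between the initial
configuration and the center of the driven state. Equation~(\ref{elastic}) is
thus an exact law for the nonlinear `elastic' deformation of the solid.
It does not depend on the bath temperature.

\section{Yield stress at low temperature}
\label{low}

We now prove (ii). Take first $T=0$ and $\sigma\le\sigma_*$. Suppose that
$Y(s,s)$ reaches $y_*$ for a first time $s$. By the Cauchy--Schwarz inequality,
$Y\le y_*$ on $[0,s]^2$. Equation~(\ref{Y}) then gives
$Y(s,s)\le1+ay_*^{p-1}[1-r(s,0)]^2<y_*$, a contradiction.

For $T>0$, assume Eq.~(\ref{lower}) and suppose that $Y(s,s)$ reaches $y_c$ for
a first time $s$. Until then $\vartheta\le\vartheta_c=(T/h)y_c^{p/2}$.
With $z=\max(Y-y_*,0)$, convexity gives $\Psi(Y)\le y_*+\ell z$, where $\ell$ is
the slope of the chord of $\Psi$ between $y_*$ and $y_c$. One has
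$1-\ell=\varepsilon/b$. Equation~(\ref{Y}) implies
\begin{equation}
\fl z(s,u)\le2\vartheta_c\int dv\,r(s,v)r(u,v)
+\ell\int\!\!\int dv\,dv'\,r(s,v)r(u,v')z(v,v'),
\end{equation}
and likewise at all earlier times. Iterating and using Eq.~(\ref{spread}), we
find $y_c-y_*<\vartheta_c(b/\varepsilon)^{1/2}$. With Eq.~(\ref{gap}), this
gives
\begin{equation}
\varepsilon^{3/2}\le b\,\varepsilon<(p-2)^2\vartheta_c^2
=\frac{2(p-1)}{p}\,\frac{T^2T_0^2}{T_c^2},
\end{equation}
which contradicts Eq.~(\ref{lower}).

In both cases $m^2>1/y_c$ at all times, so that $V\le T_0^2/T_c^2<1$.
Equation~(\ref{delay}) gives $r(s,0)\le B_1e^{-\gamma s}$. A walker at $u$
reaches the origin with probability at least $e^{-2u}$, and hence
$r(s,u)\le e^{2u}r(s,0)\to0$. The system is solid, which proves (ii).

At $T=0$ we have $Y(s,s)\le y_*$, while
$\liminf Y(s,s)\ge\|\bar X\|^2=y_*$. Therefore $m(t)^2\to1/y_*$, which equals
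$(1+\sqrt{\varepsilon})/2$ for $p=3$. The overlap ends with a square-root
singularity at the finite value $m^2=(p-2)/(p-1)$.

What happens just above the threshold? Define $m_1$ by
$m_1^2=y_c^{-1}(T_0/T_c)^{1/(p-2)}$, a level strictly below this end point.
Let $t_f$ be the first time at which $m=m_1$. We claim that at $T=0$, with no
assumption on the long-time behavior,
\begin{equation}
t_f\asymp(\sigma-\sigma_*)^{-1/2},\qquad\sigma\to\sigma_*^+ .
\label{time}
\end{equation}
Before $t_f$, the times $s$ and $t$ are comparable and $V\le\bar V=T_0/T_c$.
On any bounded range of $y\ge0$, one also has
$\Psi(y)-y\asymp(a-a_c)+(y-y_c)^2$.

For the lower bound, Eqs.~(\ref{Y}) and (\ref{r}) give
\begin{equation}
\fl \frac12\frac{dY(s,s)}{ds}=1-Y(s,s)+\int_0^sdu\,r(s,u)
\left\{aY(s,u)^{p-1}+V(s,u)[Y(s,u)-Y(s,s)]\right\}.
\end{equation}
The running maximum $y$ of $Y(s,s)$ thus obeys $\dot y\le2[\Psi(y)-y]$, and
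needs a time at least of order $(a-a_c)^{-1/2}$ to pass $y_c$.

For the upper bound, let $e_j(s)=\max[1-(pB_1)^je^{-\gamma s},0]$, which
vanishes at $s=0$. Bernoulli's inequality and Eq.~(\ref{delay}) give
$\int du\,r(s,u)e_j(u)^{p-1}\ge e_{j+1}(s)$. By induction,
$Y_j(s,u)\ge\Psi^j(0)\,e_j(s)e_j(u)$. The iterate $\Psi^j(0)$ exceeds $4/m_1^2$
for some $j=O((a-a_c)^{-1/2})$, and $e_j(s)$ reaches $1/2$ at $s=O(j)$.
This proves Eq.~(\ref{time}), and shows that yielding is discontinuous.

\section{Steady rheology: The solid branch}
\label{steady}

In a steady state, $r$ and $Y$ depend only on $\tau=s-u$, and $r$ is a
probability density on $\tau>0$. The plateau of $Y$ is a fixed point of $\Psi$,
so that $\sigma_Y^{\rm st}\le\sigma_*$. By Eq.~(\ref{elastic}), the relevant
one is $y_*$. Writing $Y=y_*+z$, and $*$ for convolution, the equations become
\begin{eqnarray}
\dot r+\nu r=\Sigma*r,\qquad r(0)=1,\qquad \Sigma=Vr,\qquad
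\nu=1+\int_0^\infty\Sigma,\label{sr}\\
z=Q*[2\vartheta\delta+\Psi(y_*+z)-y_*],\qquad
\vartheta=(T/h)[y_*+z(0)]^{p/2},\label{sz}
\end{eqnarray}
where $Q(\tau)=\int du\,r(u)r(u+|\tau|)$. A {\it steady solid} is a solution in
which $z$ is even, non-negative and integrable, with Fourier transform
$\hat z\ge0$.

\subsection{The exponent $4/3$}

The exponent in Eq.~(\ref{lower}) cannot be improved for steady solids with
$m\ge m_1$. Let $G$ and $K$ be the integrals of $r$ and $\Sigma$ from $\tau$ to
infinity. Integrating Eq.~(\ref{sr}) gives
\begin{equation}
r+K*r=G .
\label{G}
\end{equation}
Since $K\le\bar VG$ with $\bar V=T_0/T_c$, we get
$G\le\sum_{j\ge1}\bar V^{j-1}r^{*j}$. Hence $\int\tau r\le(1-\bar V)^{-1}$ and
$\int\tau^2r\le\Lambda\equiv2(1-\bar V)^{-3}$, so that
$\hat Q\ge1-\Lambda\omega^2$.

Let $\zeta$ be the minimum of $\hat z$ on $|\omega|\le\omega_0$, where
$\Lambda\omega_0^2\le1/2$. The polynomial $\Psi(y_*+z)-y_*$ has positive
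coefficients, and that of $z^2$ is at least $a$. At the minimizing frequency,
Eq.~(\ref{sz}) therefore gives
\begin{equation}
(\Delta+2\Lambda\omega_0^2)\,\zeta\ge2\vartheta+\frac{a\omega_0\zeta^2}{2\pi}
\ge2\zeta\left(a\vartheta\omega_0/\pi\right)^{1/2}.
\end{equation}
Use $\vartheta\ge T/h$, and take for $\omega_0$ a small multiple of $T^{1/3}$.
Then $\Delta\ge{\rm const}\times T^{2/3}$. By Eq.~(\ref{gap}),
$\sigma_*^2-\sigma^2\ge{\rm const}\times T^{4/3}$ at small $T$.

\subsection{Construction up to $T_c$}

Near $T_c$ thermal fluctuations are not small, and (iii) needs another method.
In the spirit of Ref.~\cite{CK}, we take as unknown the parametric plot of
correlation against integrated response,
\begin{equation}
z(\tau)=\vartheta\,\phi(G(|\tau|)).
\end{equation}
The fluctuation-dissipation theorem would give $\phi(g)=g$. We obtain $\phi$ as
a fixed point of a map $\phi\mapsto\tilde\phi$, built in the steps below.

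Let $0<T\le T_c$, $\sigma<\sigma_*$ and $n=p-2$. Set $\rho=c_0\Delta$ and
$g_1=M\rho$. Let ${\cal S}$ be the closed convex set of continuous functions on
$[0,1]$ such that $\phi(0)=0$, the total variation of $\phi(g)-g$ is at most
$\rho$, and $\phi(g)-\theta g$ is nondecreasing on $[g_1,1]$. The constants
$\theta<1$ and $M$ are fixed in step 2, and $c_0$ is then taken small enough.
These constants, and those implied by $O(\cdot)$, depend only on $p$.

{\it Step 1: The response.} Given $\phi\in{\cal S}$, the second relation in
Eq.~(\ref{sz}) reads, for $x=\vartheta/y_*$,
\begin{equation}
x\,[1+x\phi(1)]^{-p/2}=T\left[\frac{2\alpha\lambda}{p(p-1)}\right]^{1/2}.
\label{x}
\end{equation}
The left-hand side increases up to $x\phi(1)=2/n$. For
$\phi(1)=\alpha\lambda=1$ and $T=T_c$, the root is $x=1/n$. The smallest root
therefore obeys $nx\le1+O(\rho)$. Put $U(g)=\lambda[1+x\phi(g)]^n$, which is
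$\Psi'(y_*+z)$. Since $(1-g)e^g\le1$,
\begin{equation}
(1-g)\,U(g)\le1-\Delta+O(\rho)<1 .
\label{U}
\end{equation}
Now solve the Volterra equation~(\ref{G}) with $r=-\dot G$, $G(0)=1$ and
$K=\alpha\int_0^GU$. Its derivative is $\dot r+\nu r=\Sigma*r$, with
$V=\alpha U(G)$ and $\nu=1+K(0)$. Thus $r>0$ and $G>0$. Being integrable and
Lipschitz, $r$ tends to zero. The limit $g$ of $G$ then obeys
$g=(1-g)\alpha\int_0^gU$, and so $g=0$ by Eq.~(\ref{U}). Hence Eq.~(\ref{sr})
holds. We define $\tau_1$ by $G(\tau_1)=g_1$.

{\it Step 2: On $[0,\tau_1]$, $G$ is log-convex, and $r$ and $\Sigma$
decrease.} By approximation we may take $\phi$ smooth. Let
$\beta(g)=gU/\int_0^gU$ and $E(g)=gU'/U$, so that
$d\ln\beta/d\ln g=E-(\beta-1)$.

For $\phi(g)=g$ one has $E_0=nxg/(1+xg)$, and $\beta_0-1$ is the average of
$E_0$ over $[0,g]$ with weight $U$. The ratio $(\beta_0-1)/E_0$ depends only on
$xg$, is less than one, and tends to $1/2$ at the origin. It is thus at most
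some $\theta_0<1$ for $xg\le2/n$. For $\phi\in{\cal S}$ and $g\ge g_1$, one has
$\beta=\beta_0+O(x\rho)$ and $E\ge\theta E_0-O(x\rho)$, while
$E_0\ge xM\rho/3$. We choose $\theta=(1+\theta_0)/2$ and $M$ large. Then
$\beta$ increases on $[g_1,1]$.

The rest adapts an argument of de Bruijn and Erd\H{o}s~\cite{erdos}.
Put $\eta=r/G$ and $k=\Sigma/K=\beta(G)\eta$. Initially $\dot\eta=-K(0)<0$.
Suppose that $\dot\eta$ first vanishes at $\tau_0\le\tau_1$, and let $\eta_0$,
$k_0$ be the values there. Before $\tau_0$, $k$ decreases, so that
$\dot\Sigma=\dot kK-k\Sigma<-k_0\Sigma$. The function $I=r-\eta_0G$ is positive
before $\tau_0$, and $I(\tau_0)=\dot I(\tau_0)=0$. This forces
$\ddot I(\tau_0)\ge0$.

On the other hand, integrating Eq.~(\ref{G}) by parts gives
$\dot G+\nu G=\Sigma*G+K$, and so $\dot I+\nu I=\Sigma*I-\eta_0K$.
Applying $d/d\tau+k_0$ at $\tau_0$ yields
\begin{equation}
\ddot I(\tau_0)=[(\dot\Sigma+k_0\Sigma)*I](\tau_0)<0,
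\end{equation}
a contradiction. Thus $\eta$ and $k$ decrease on $[0,\tau_1]$, as do $r=\eta G$
and $\Sigma=kK$. For $\phi(g)=g$, the argument holds on the whole half-line.

{\it Step 3: Beyond $\tau_1$, $r\le2r(\tau_1)$.} Let $\bar r$ and $V_+$ be the
suprema of $r$ and $V$ on $[\tau_1,\infty)$, and suppose that
$\bar r>r(\tau_1)$. At a point $\tau$ where $\bar r$ is attained,
Eq.~(\ref{sr}) gives
\begin{equation}
\bar r\le\int_0^\tau du\,\Sigma(\tau-u)[r(u)-\bar r]
\le\int_0^{\tau_1}du\,\Sigma(\tau-u)[r(u)-r(\tau_1)].
\end{equation}
By step 2, $\Sigma(\tau-u)\le\Sigma(\tau_1-u)+[V_+\bar r-\Sigma(\tau_1)]$,
whether or not $\tau-u$ exceeds $\tau_1$. By Eq.~(\ref{sr}), the first term
contributes $\dot r(\tau_1)+[1+K(\tau_1)]r(\tau_1)$, where $\dot r(\tau_1)\le0$.
The second is a positive constant, multiplied by an integral smaller than one.
Therefore
\begin{equation}
[1-V_+]\,\bar r\le[1+K(\tau_1)-V(\tau_1)]\,r(\tau_1).
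\end{equation}
Both brackets equal $1-\alpha\lambda+O(g_1)$, and $1-\alpha\lambda\ge\Delta$.
The claim follows for small $c_0$.

{\it Step 4: A contraction.} Extend $r$ to an odd function, and $U=U(G(\tau))$
to an even one. On odd functions with norm $\|f\|=\int_0^\infty|f|$, define
${\cal A}f=Q*(Uf)$. The imaginary part of the one-sided transform
$\hat r=(\nu-i\omega-\hat\Sigma)^{-1}$, together with $\hat Q=|\hat r|^2$,
gives the identity
\begin{equation}
r=\alpha{\cal A}r-2\dot Q .
\label{odd}
\end{equation}
Split $Q=Q_1+Q_2$, and accordingly ${\cal A}={\cal A}_1+{\cal A}_2$, where
$Q_1$ is the autocorrelation of $r$ restricted to $[0,\tau_1]$. Then
$\int Q_2\le2g_1$, and $0\le Q_2\le4r(\tau_1)$ by step 3.

By step 2, $Q_1$ is nonincreasing in $|\tau|$. On the half-line,
${\cal A}_1$ therefore has the non-negative kernel
$[Q_1(\tau-u)-Q_1(\tau+u)]U(u)$. The bracket is symmetric in $\tau$ and $u$,
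and its integral over $\tau>0$ is
\begin{equation}
\int_{-u}^uQ_1=2\int_0^{\tau_1}dv\,r(v)[G(v)-G(\min(v+u,\tau_1))]\le1-G(u).
\label{column}
\end{equation}
Here log-convexity bounds the last bracket by $G(v)[1-G(u)]$, and
$2\int_0^\infty rG=1$. Together with Eq.~(\ref{U}), this gives
$\|{\cal A}\|\le1-\Delta+O(g_1)\le1-\Delta/2$.

{\it Step 5: The map.} Define
\begin{equation}
\fl Z=(1-\alpha)\sum_{j\ge0}{\cal A}^jr,\qquad W={\cal A}Z=Z-(1-\alpha)r,\qquad
\tilde\phi(G(\tau))=G(\tau)+\int_\tau^\infty W .
\end{equation}
Assume for the moment that
\begin{equation}
\|Z\|\le\rho\qquad\mbox{for all }\phi\in{\cal S}.
\label{cond}
\end{equation}
The total variation of $\tilde\phi(g)-g$ is then $\|W\|\le\rho$.
Let $D$ be the supremum of the negative part of $UW$ on $\tau>0$, which is
finite since $Q$ is bounded. As $UZ\ge-D$ there, Eqs.~(\ref{U})
and~(\ref{column}) give $U{\cal A}_1Z\ge-(1-\Delta/2)D$. Moreover
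$|{\cal A}_2Z|=O(\rho)\,r(\tau_1)$ and $U\asymp\lambda$. It follows that
$D=O(c_0)\lambda\,r(\tau_1)$, and so $W\ge-O(c_0)\,r(\tau_1)$.
For small $c_0$ this gives $\tilde\phi'=1+W/r\ge\theta$ on $[g_1,1]$.
Hence $\tilde\phi\in{\cal S}$.

By Helly's theorem, every sequence in ${\cal S}$ has a pointwise convergent
subsequence. Along it, $x$ converges, and $G$ and $r$ converge locally
uniformly. Then $r$ converges in $L^1$ by Scheff\'e's lemma, and $U$ converges
locally in measure. The uniform contractions ${\cal A}$ converge strongly, so
that $W$ converges in $L^1$ and $\tilde\phi$ converges uniformly. The map is
thus continuous and compact, and has a fixed point by Schauder's theorem.

At a fixed point $-\dot z=\vartheta(r+W)$, and Eq.~(\ref{odd}) gives
$\dot z={\cal A}\dot z+2\vartheta\dot Q$. Integrating from infinity yields
Eq.~(\ref{sz}). By convexity $z\ge\lambda Q*z$, and so $z\ge0$.
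Outside a bounded interval, $\Psi(y_*+z)-y_*\le(1-\Delta/2)z$. Iterating
Eq.~(\ref{sz}) with this bound gives an integrable majorant of $z$, which also
shows that $z$ depends continuously in $L^1$ on the fixed point.

{\it Step 6: Positivity of the spectrum.} Let $\alpha$ vary between its actual
value and $1$, keeping $\Psi$ and Eq.~(\ref{x}) as they are. All our estimates
are uniform along this path. We use the continuation form of Schauder's
theorem~\cite{leray}: a continuous compact one-parameter family of self-maps of
a closed convex set has a connected set of fixed points joining both ends.

At $\alpha=1$ one has $\phi(g)=g$. Then $z$ is convex on $\tau>0$, and
$\hat z\ge0$ by P\'olya's criterion. Along the connected set, the property
$\hat z\ge0$ is closed. It is also open. Indeed, where it holds, the transform
of the bracket in Eq.~(\ref{sz}) is at least $2\vartheta>0$, and it stays
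positive under small changes in $L^1$. The property thus holds throughout,
and we have a steady solid.

{\it Step 7: The range of stresses.} It remains to check Eq.~(\ref{cond}).
Step 4 gives $\|Z\|\le2\sigma^2/\Delta$, which suffices if
$\sigma^2\le c_0\Delta^2/2$. By Eq.~(\ref{gap}) and $T_0\ge T_K$, this covers
all $\sigma\le c_p\sigma_*$.

Near $T_c$ we need the stronger statement that
\begin{equation}
\Delta\sum_{j\ge0}\|{\cal A}^jr\|\to0\qquad\mbox{as }\Delta\to0,\ \alpha\to1,
\label{small}
\end{equation}
uniformly in $\phi$ and $T$. It is enough to prove this along sequences for
which $x\to x_0\in[0,1/n]$. Then $U(g)\to U_0(g)=(1+x_0g)^n$ uniformly.
Since $(1-g)U_0(g)<1$ for $g>0$, the limiting $G$ still decays to zero.
Hence $r\to r_0$ in $L^1$ and ${\cal A}\to{\cal A}_0$.

By step 2, $r_0$ strictly decreases on the whole half-line. There,
${\cal A}_0$ preserves positivity and $\dot Q_0<0$. Equation~(\ref{odd}) gives
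${\cal A}_0r_0=r_0+2\dot Q_0\le r_0$. Thus ${\cal A}_0^jr_0$ decreases to some
$\psi\ge0$ with ${\cal A}_0\psi=\psi$. By symmetry of the kernel,
\begin{equation}
\int_0^\infty U_0\,r_0\,\psi=\int_0^\infty U_0\,r_0\,{\cal A}_0\psi
=\int_0^\infty U_0\,(r_0+2\dot Q_0)\,\psi ,
\end{equation}
and so $\psi=0$. Now, for every $J$, the left-hand side of Eq.~(\ref{small}) is
at most $J\Delta+2\|{\cal A}^Jr\|$. This tends to $2\|{\cal A}_0^Jr_0\|$, which
vanishes as $J\to\infty$. Equation~(\ref{small}) follows.

Finally, let $T_0\to T_c^-$ with $\sigma/\sigma_*$ bounded away from one.
By Eq.~(\ref{gap}), $\Delta\to0$ and $\sigma/\Delta$ stays bounded.
Equation~(\ref{small}) gives $\|Z\|=o(\sigma^2/\Delta)=o(\Delta)$, so that
Eq.~(\ref{cond}) eventually holds. This completes the proof of (iii).

\section{Preparation and flow heterogeneities}
\label{flow}

The conjecture of Ref.~\cite{berthier} was based on the depth of equilibrium
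states below the threshold, and thus concerns $T_0=T$. For this protocol,
(i) proves that the static yield stress vanishes at $T_c$.
Equation~(\ref{critical}) gives the exponent and the amplitude at which the
solid branch closes, and both are independent of $p$. There is no conflict with
the jump found in Ref.~\cite{fuchs}, which concerns the dynamic yield stress.

The conclusion is different at fixed preparation. By (iii), a glass annealed at
$T_0<T_c$ keeps a solid branch of finite extent even at $T=T_c$. The scale of
the yield stress is thus set by $T_0$ rather than by $T$. For $p=3$ and
$T_0=T_K\simeq0.586$, Eq.~(\ref{main}) gives $\sigma_*\simeq0.30$.
At the temperature $T=0.1$ used in Ref.~\cite{berthier}, (i) and (ii) give
$0.18\le\sigma_Y\le0.31$ for this preparation.

Shear-banding was attributed in Ref.~\cite{berthier} to the existence of two
dynamical behaviors at the same $(T,\sigma)$. This now follows for every
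$\sigma>0$ obeying Eq.~(\ref{lower}). The annealed sample is solid by (ii),
whereas by (i) a sample quenched from any finite temperature above $T_c$ is not.
At $T=0$, the window of stresses is exactly $0<\sigma\le\sigma_*$.

\section{Conclusion}

We have obtained the athermal static yield stress of the driven $p$-spin model
in closed form, together with the critical behavior of its solid branch.
Equation~(\ref{main}) has a simple reading. If the drive were the gradient of an
independent $p$-spin energy, a change of units would replace $T_0$ by
$T_0(1+\sigma^2)^{1/2}$, and the state would be lost when this reached $T_c$.
We have shown that the same threshold holds without detailed balance, exactly at
$T=0$ and asymptotically near $T_c$. The non-conservative nature of the drive
appears in the loss of memory and in the singular thermal correction.

Several questions remain open. Outside the range~(\ref{lower}), we construct the
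steady solid but do not prove that the transient converges to it. The
law~(\ref{critical}) is therefore established for $\sigma_Y^{\rm st}$, and only
as an upper bound for $\sigma_Y$. Above $\sigma_*$, we have not proved that the
system reaches the flowing steady state computed numerically in
Ref.~\cite{BBK}. Lastly, the limit $N\to\infty$ is taken first, so that the
activated escapes observed at finite $N$~\cite{CKLP,berthier} lie outside this
analysis.

\section*{References}

\begin{thebibliography}{99}

\bibitem{review} D. Bonn, M. M. Denn, L. Berthier, T. Divoux, and
S. Manneville, Rev. Mod. Phys. {\bf 89}, 035005 (2017);
M. Ozawa, L. Berthier, G. Biroli, A. Rosso, and G. Tarjus,
Proc. Natl. Acad. Sci. USA {\bf 115}, 6656 (2018).

\bibitem{fuchs} M. Fuchs and M. E. Cates,
Phys. Rev. Lett. {\bf 89}, 248304 (2002).

\bibitem{varnik} F. Varnik, L. Bocquet, and J.-L. Barrat,
J. Chem. Phys. {\bf 120}, 2788 (2004).

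\bibitem{CKLP} L. F. Cugliandolo, J. Kurchan, P. Le Doussal, and L. Peliti,
Phys. Rev. Lett. {\bf 78}, 350 (1997).

\bibitem{BBK} L. Berthier, J.-L. Barrat, and J. Kurchan,
Phys. Rev. E {\bf 61}, 5464 (2000).

\bibitem{berthier} L. Berthier,
J. Phys.: Condens. Matter {\bf 15}, S933 (2003); preprint cond-mat/0209394.

\bibitem{rainone} C. Rainone, P. Urbani, H. Yoshino, and F. Zamponi,
Phys. Rev. Lett. {\bf 114}, 015701 (2015).

\bibitem{CS} A. Crisanti and H. Sompolinsky, Phys. Rev. A {\bf 36}, 4922 (1987);
O. Garc\'es and D. Levis, preprint arXiv:2607.25782.

\bibitem{fournier} S. J. Fournier, A. Pacco, V. Ros, and P. Urbani,
preprint arXiv:2503.20908.

\bibitem{urbani} S. Fournier and P. Urbani, preprint arXiv:2601.04702.

\bibitem{auffinger} A. Auffinger and R. Biswas, preprint arXiv:2610.38230.

\bibitem{BBM} A. Barrat, R. Burioni, and M. M\'ezard,
J. Phys. A {\bf 29}, L81 (1996);
S. Franz and G. Parisi, J. Phys. I (France) {\bf 5}, 1401 (1995).

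\bibitem{dembo} A. Dembo and E. Subag, preprint arXiv:2503.23342.

\bibitem{montanari} A. Montanari and E. Richard, preprint arXiv:1411.1076.

\bibitem{memory} G. Folena, S. Franz, and F. Ricci-Tersenghi,
Phys. Rev. X {\bf 10}, 031045 (2020);
G. Folena and F. Zamponi, SciPost Phys. {\bf 15}, 109 (2023);
J. Lang, V. Citro, L. Leuzzi, and F. Ricci-Tersenghi, preprint arXiv:2608.20623.

\bibitem{CK} L. F. Cugliandolo and J. Kurchan, J. Phys. A {\bf 27}, 5749 (1994).

\bibitem{erdos} N. G. de Bruijn and P. Erd\H{o}s,
J. Res. Natl. Bur. Stand. {\bf 50}, 161 (1953);
see also J. G. Shanthikumar, Ann. Probab. {\bf 16}, 397 (1988).

\bibitem{leray} J. Leray and J. Schauder,
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 51}, 45 (1934);
F. E. Browder, Summa Brasil. Math. {\bf 4}, 183 (1960).

\end{thebibliography}
\end{document}
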